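# The Sur–Candès theory of logistic regression under a second-moment assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sur and Candès determined the bias and variance of the logistic maximum-likelihood estimator (MLE), and the law of the likelihood-ratio statistic, for Gaussian features with $p/n\to\kappa$. They conjectured that their results extend to light-tailed features. We prove this for the unpenalized MLE, throughout the region where it exists, assuming only uniformly integrable second moments. The features may be discrete, heavy-tailed, and dependent within groups of bounded size. We also allow an intercept and an arbitrary coefficient vector of bounded norm. In that generality the Gaussian formulas fail, and we determine the existence threshold, bias, variance, likelihood-ratio law and local power that replace them.

## 1. Introduction

For i.i.d. Gaussian features, the main theorem of Sur and Candès [SC, Theorem 2] says that the MLE behaves in bulk like $\alpha\beta$ plus Gaussian noise of level $\sigma$. Here $(\alpha,\sigma,\lambda)$ solves a system of three equations. They also show that null coordinates are asymptotically normal. Extending [SCC], they show that twice the log-likelihood ratio tends to $(\kappa\sigma^2/\lambda)\chi^2_k$. The existence threshold was found in [CS]. The extension to non-Gaussian features is posed as a problem at the end of [SC].

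### Best previous results

*Gaussian features.* Zhao, Sur and Candès [ZSC] allow arbitrary covariance and non-null coordinates. They leave a non-negligible intercept as a conjecture. Sterzinger [St] handles the intercept for a penalized estimator, but explicitly not for the MLE. Bellec [B] gives data-driven calibrations. Koriyama and Bellec [KB] treat the threshold and the solvability of the system in single-index models.

*Non-Gaussian features, with a penalty or constraint.* Montanari and Saeed [MS] prove universality of training and test errors. Mallory, Huang and Austern [MHA] extend such results to dependent data. Han [H] proves averaged universality of regularized logistic estimators for light-tailed independent entries. Louart [Lo] proves a central limit theorem for projections under a quadratic penalty. Non-universal fixed-point equations for penalized estimators, of the same shape as (2) below, appear in [ML, YLTL, ZLTL]. The latest of these assumes a Poincaré inequality and either a strongly convex or an $\ell_1$ penalty.

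*Other non-Gaussian results.* Montanari, Ruan, Saeed and Sohn [MRSS] prove universality of the maximum margin and the associated threshold for light-tailed features. Chardon, Lerasle and Mourtada [CLM] bound the existence threshold and the risk of the MLE without sharp constants. Park and Lee [PL] study inference on the realized prediction error, using sub-Gaussian entries.

### What is new

To my knowledge, the following results are new.

1. The Sur–Candès theorems on the bulk, on single coordinates and on the likelihood ratio hold for the **unpenalized** MLE with non-Gaussian features having **only second moments**. So does the existence threshold. No density, symmetry or concentration inequality is assumed.
2. The theory extends to **every signal of bounded norm**, with an intercept, and to features that are dependent within groups. This includes the intercept case left open in [ZSC].
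3. In the same generality, a rescaling computed from one fit makes the likelihood-ratio test asymptotically exact, and its local power is explicit.

## 2. Setting and results

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_1$ for the $\ell_1$ norm of a vector, and $\|\cdot\|$ for the $L^2$ norm of a random variable. The closed Euclidean ball of radius $R$ is $B_R$, and $t_-=\max(-t,0)$. "With high probability" (w.h.p.) means with probability tending to one.

Let $\ell(t)=\log(1+e^{-t})$. We observe $n$ independent copies $(x_i,y_i)$ of $(x,y)\in\mathbb R^p\times\{\pm1\}$, where
$$\mathbb P(y=\pm1\mid x)=e^{-\ell(\pm x^\top\beta)},\qquad p/n\to\kappa\in(0,\infty).$$
The law of $x$ and the deterministic vector $\beta$ depend on $n$. The design matrix is $X$, and the MLE $\hat\beta$ minimizes
$$L(b)=\frac1n\sum_{i=1}^n\ell(y_ix_i^\top b).$$
Our features have unit scale, so the coefficient vector of [SC] is $\sqrt n\beta$.

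**(A1) Features.** The vector $x=(x^1,\dots,x^N)$ consists of independent groups, each of dimension at most a fixed $q$. We have $\mathbb Exx^\top=\mathrm{Id}$, and all groups except possibly the first are centred. The squares of the coordinates, over all coordinates and all $n$, are uniformly integrable.

For example, (A1) holds for i.i.d. entries from any fixed law with mean zero and variance one, with or without an intercept $x^1=1$. Split $\beta=(\beta^1,\dots,\beta^N)$ in the same way.

**(A2) Convergence.** There is a set $I\subset\mathbb N$ of *strong groups*, possibly empty or infinite, which contains $1$ if $x^1$ is not centred. For $j\in I$ we have $x^j\Rightarrow\xi^j$ and $\beta^j\to\theta^j$, with $\theta^j\ne0$ if $j\neq1$. For some $\gamma\ge0$,
$$\lim_{m\to\infty}\limsup_{n\to\infty}\max_{j\notin I\cap[1,m]}|\beta^j|=0,\qquad |\beta|^2\to\sum_{j\in I}|\theta^j|^2+\gamma^2<\infty .$$

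Assumption (A2) only serves to name the limits. Under (A1) and $\sup_n|\beta|<\infty$, sort groups $2,\dots,N$ by decreasing $|\beta^j|$. Every subsequence then has a further subsequence satisfying (A2).

Fix $m=m_n\to\infty$, with $m\le\log n$, so slowly that $S_0=I\cap[1,m]$ satisfies
$$\sum_{j\in S_0}\Big(|\beta^j-\theta^j|^2+\sup_{|v|\le m}\big|\mathbb Ee^{\mathrm iv\cdot x^j}-\mathbb Ee^{\mathrm iv\cdot\xi^j}\big|\Big)\to0. \tag{1}$$
Then $\delta_n:=\max_{j\notin S_0}|\beta^j|\to0$ and $\sum_{j\notin S_0}|\beta^j|^2\to\gamma^2$.

**The limit model.** Take the $\xi^j$ and $G_0\sim N(0,1)$ independent. Put
$$\eta=\sum_{j\in I}\theta^j\cdot\xi^j+\gamma G_0,\qquad \mathbb P(Y=\pm1\mid\xi,G_0)=e^{-\ell(\pm\eta)}.$$
Let $G$ and $\zeta$ be standard normals, independent of each other and of these variables. Let $\mathcal H\subset L^2$ be the closed subspace of variables
$$H=\sum_{j\in I}a^j\cdot\xi^j+a_0\gamma G_0,\qquad\sum_j|a^j|^2<\infty,\quad a_0\in\mathbb R .$$
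For such an $H$, define $\mu(H)\in\mathbb R^p$ to have blocks $a^j$ for $j\in S_0$ and $a_0\beta^j$ otherwise. Then $|\mu(H)|\to\|H\|$. If $\gamma=0$, the choice of $a_0$ changes $\mu(H)$ by only $o(1)$.

**Theorem 1 (threshold).** Assume (A1) and (A2), and let
$$\kappa_\star=\inf_{H\in\mathcal H}\mathbb E(YH+G)_-^2 .$$
Then $0<\kappa_\star\le1/2$. If $\kappa<\kappa_\star$, the MLE exists and is unique w.h.p. If $\kappa>\kappa_\star$, the data are strictly linearly separable w.h.p., so the MLE does not exist.

For $(H,\sigma,\lambda)\in\mathcal H\times(0,\infty)^2$, define $W$ by
$$W+\lambda\ell'(W)=YH+\sqrt\kappa\,\sigma G,$$
and consider the system
$$\lambda^2\,\mathbb E\ell'(W)^2=\kappa^2\sigma^2,\qquad \mathbb E[\ell'(W)YH']=0\ \ \forall H'\in\mathcal H,\qquad \mathbb E\frac1{1+\lambda\ell''(W)}=1-\kappa. \tag{2}$$

**Theorem 2 (the estimator).** Assume (A1), (A2) and $\kappa<\kappa_\star$. Then (2) has a unique solution $(H_\star,\sigma,\lambda)$, and
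$$H_\star=\sum_{j\in I}a_\star^j\cdot\xi^j+\alpha\gamma G_0,\qquad\text{where }\ \alpha:=\frac\lambda\kappa\,\mathbb E[\ell'(W)\ell'(Y\eta)]. \tag{3}$$
Let $\mu=\mu(H_\star)$ and $g\sim N(0,\mathrm{Id}_p)$. The following hold in probability.

(a) For all deterministic Borel sets $A_n$ with $\mathbb P(\mu+\sigma g/\sqrt n\in A_n)\to1$, we have $\operatorname{dist}(\hat\beta,A_n)\to0$.

(b) The empirical law of $(y_ix_i^\top\hat\beta,\;y_ix_i^\top\beta)_{i\le n}$ converges weakly to the law of $(W,Y\eta)$.

If the coordinates of $x$ have uniformly bounded moments of some order greater than two, then (a) and (b) hold almost surely.

In particular, $\hat\beta^j\to a_\star^j$ for $j\in I$, and $|\hat\beta-\mu|^2\to\kappa\sigma^2$.

**Theorem 3 (inference).** Assume (A1), (A2) and $\kappa<\kappa_\star$. Let $\mathcal K=\mathcal K_n$ be a union of groups with a fixed number $k_0$ of coordinates. If $1\in I$, assume it does not include group $1$. Suppose $\sqrt n\beta_{\mathcal K}\to\tau\in\mathbb R^{k_0}$.

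(a) $\sqrt n(\hat\beta_{\mathcal K}-\alpha\beta_{\mathcal K})\Rightarrow N(0,\sigma^2\mathrm{Id}_{k_0})$.

(b) Let $P$ be an orthogonal projection of rank $k$ on $\mathbb R^{k_0}$. Let $\Lambda=n[\min_{Pb_{\mathcal K}=0}L(b)-\min L]$ be the log-likelihood ratio for the hypothesis $P\beta_{\mathcal K}=0$. Then
$$2\Lambda\Rightarrow\frac{\kappa\sigma^2}{\lambda}\,\chi_k^2\big(\alpha^2|P\tau|^2/\sigma^2\big),$$
where the argument is the noncentrality parameter.

(c) Let $\hat D=\operatorname{diag}(\ell''(y_ix_i^\top\hat\beta))$, and put
$$\hat s^2=\frac1n\sum_i\ell'(y_ix_i^\top\hat\beta)^2,\qquad\hat v=\frac1n\operatorname{tr}\big[\hat D-\hat DX(X^\top\hat DX)^{-1}X^\top\hat D\big].$$
Then $\hat s/\hat v\to\sigma$ and $\hat s^2/\hat v\to\kappa\sigma^2/\lambda$ in probability. Under the null hypothesis, therefore, $2\Lambda\hat v/\hat s^2\Rightarrow\chi^2_k$.

The statistics in (c) are those used by Bellec [B] for Gaussian designs.

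### Consequences and scope

**Universality.** Suppose all groups are centred, $\max_j|\beta^j|\to0$ and $|\beta|\to\gamma$. Then we may take $I=\emptyset$, and the limits do not depend on the law of the features. With $\rho(t)=\ell(-t)$, the variable $Y\eta$ has density $2\rho'$ with respect to $N(0,\gamma^2)$. Also $-W=\operatorname{prox}_{\lambda\rho}(-\alpha Y\eta-\sqrt\kappa\sigma G)$. Thus (2) is exactly the Sur–Candès system, and $\kappa_\star$ is the Candès–Sur threshold.

Now assume, as [SC] do, that the empirical law of the coordinates $\sqrt n\beta_l$ converges to the law of a variable $B$, together with its second moment. This forces $\max_l|\beta_l|\to0$. For every pseudo-Lipschitz $F$ of order two, and with $G$ independent of $B$,
$$\frac1p\sum_{l=1}^pF\big(\sqrt n(\hat\beta_l-\alpha\beta_l),\sqrt n\beta_l\big)\to\mathbb EF(\sigma G,B).$$
Indeed, the left side is Lipschitz in $\hat\beta$ on bounded sets, uniformly in $n$. It has this limit when $\hat\beta$ is replaced by $\alpha\beta+\sigma g/\sqrt n$, so Theorem 2(a) applies. This is the main theorem of [SC] without Gaussianity.

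**Intercept and covariance.** With $x^1=1$ and $I=\{1\}$, system (2) has four scalar equations, and the fitted intercept tends to $a^1_\star$. The MLE is equivariant under invertible linear maps of the features, so the results transfer to linear images of designs satisfying (A1). A Gaussian design with arbitrary covariance can be whitened so that the tested coefficients involve only finitely many coordinates. The other coordinates can then be rotated to make their signal flat. This gives the intercept extension of [ZSC].

**Localized signals are not universal.** Take independent $\pm1$ features and $\beta=(\theta,0,\dots,0)$ with $\theta\ge1$. Choosing $H=\sqrt{2\theta}\,\xi^1$ gives
$$\kappa_\star\le(2+2\theta)e^{-\theta}.$$
For the same features and a flat signal of the same norm, restricting to the event $YH\le0$ gives
$$\kappa_\star\ge\tfrac12\mathbb E(1+e^{\theta|G_0|})^{-1}\ge\frac1{16\theta}.$$
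So the signal strength alone does not determine the answer. Sensitivity to the direction of the signal was also observed in [CLM].

**Uniform integrability cannot simply be dropped.** Let the entries be independent, equal to $\pm\sqrt n$ with probability $1/(2n)$ each, and zero otherwise. W.h.p. some column has exactly one nonzero entry. Then the MLE does not exist, whatever the value of $\kappa>0$.

We do not treat rates of convergence, the critical case $\kappa=\kappa_\star$, or the fluctuations of coefficients much larger than $n^{-1/2}$.

### Plan of the proof

Section 3 proves that $L$ is strongly convex on balls, and Section 4 solves a limiting convex problem. Section 5 computes limits of optimal values. It covers the parameter ball by $e^{o(n)}$ pieces, on each of which most features can be replaced by Gaussians. A one-sided concentration bound, valid under second moments, pays for the union bound. Section 6 deduces Theorems 1 and 2.

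Section 7 shows that the profile likelihood has asymptotically the same curvature at scale $n^{-1/2}$ as at small constant scales. This lets us deduce Theorem 3 from limits of optimal values.

We use textbook probability inequalities [BLM] and Le Cam's lemmas [vdV, Chapter 6] freely. Constants $c,C>0$ do not depend on $n$, and bounds are asserted for large $n$. The symbol $o_K(1)$ denotes a quantity tending to zero as $K\to\infty$, uniformly in $n$.

## 3. Geometry of the design

**Lemma 4.** Under (A1), the variables $(v^\top x)^2$ with $|v|\le1$ are uniformly integrable. There is $c_0>0$ with $\mathbb P(|v^\top x|\ge1/2)\ge c_0$ for all unit $v$. If $v=v_n$ is bounded, is supported on centred groups, and satisfies $\max_j|v^j|\to0$, then
$$\mathbb Ee^{\mathrm iv^\top x}-e^{-|v|^2/2}\to0. \tag{4}$$

*Proof.* Truncate each group at norm $K$, and recentre all but the first. This gives $x=x'+x''$ with $\mathbb E(v^\top x')^4\le C_K$ and
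$$\mathbb E(v^\top x'')^2\le\sup_j\mathbb E[|x^j|^2;|x^j|>K]=o_K(1).$$
Uniform integrability follows. The second claim then follows from $\mathbb E[(v^\top x)^2;|v^\top x|\ge1/2]\ge3/4$. Finally, (4) is Lindeberg's theorem, because the Lindeberg sum at level $\varepsilon$ is at most
$$|v|^2\sup_j\mathbb E\big[|x^j|^2;\,|x^j|>\varepsilon/\max_l|v^l|\big]\to0. \qquad\blacksquare$$

Uniform integrability passes to weak limits. Hence the first two claims also hold for the unit vectors of $\mathcal H$.

The next lemma combines Mendelson's small-ball method [Me] with the splitting of the sphere into compressible and incompressible vectors, as in [RV]. Let $\phi(t)=\min(|t|,1)$.

**Lemma 5.** Under (A1), each of the following holds with probability at least $1-Ce^{-cn}$, for suitable positive constants.

(a) Every $u\in\mathbb R^n$ with $X^\top u=0$ satisfies $\|u\|_1\ge c\sqrt n\,|u|$.

(b) If $\kappa<1$, then $\frac1n\sum_i\phi(x_i^\top v)\ge c_1$ for all unit $v$.

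(c) If $\kappa<1$ and $R$ is fixed, then $\nabla^2L\succeq c_R\,\mathrm{Id}$ on $B_R$.

*Proof.* Let $\Xi=n^{-1/2}\sum_i\varepsilon_ix_i$, with independent random signs $\varepsilon_i$. For a bounded set $T$, symmetrization, contraction and the bounded-differences inequality give, with probability at least $1-e^{-2ns^2}$,
$$\sup_{v\in T}\Big|\frac1n\sum_i\big(\phi(x_i^\top v)-\mathbb E\phi(x_i^\top v)\big)\Big|\le\frac4{\sqrt n}\,\mathbb E\sup_{v\in T}|v^\top\Xi|+s. \tag{5}$$

*Compressible vectors.* Take $T=\{|v|=1,\ \|v\|_1\le\epsilon\sqrt p\}$. The squared coordinates of $\Xi$ are uniformly integrable, by Lemma 4 applied to the signed columns of $X$. Splitting these coordinates at level $K$ gives
$$\mathbb E\sup_T|v^\top\Xi|\le(K\epsilon+o_K(1))\sqrt p.$$
Also $\mathbb E\phi(x^\top v)\ge c_0/2$. Choose $K$ large, and then $\epsilon<1$ and $s$ small. With exponentially high probability,
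$$\inf_{v\in T}\frac1n\sum_i\phi(x_i^\top v)\ge c_0/4. \tag{6}$$

(a) The proof of (6) needs a bounded aspect ratio and independent rows, but not identically distributed rows. Select one column of $X$ from each of the groups $2,\dots,N$. These are $N-1\asymp n$ independent vectors in $\mathbb R^n$, each satisfying (A1). Applying (6) to them proves (a).

(b) Applying (5) with $T=B_t$ and $s=t$ gives, for fixed $t\in(0,1)$ and with exponentially high probability,
$$\sup_{|v|\le t}\frac1n\sum_i\phi(x_i^\top v)\le6t. \tag{7}$$
By (6), it remains to treat unit vectors with $\|v\|_1>\epsilon\sqrt p$. Let $J$ consist of the groups $j\ge2$ with $|v^j|\le p^{-1/4}$. There are at most $\sqrt p+1$ other groups, and they carry $\ell_1$ mass $o(\sqrt p)$. Hence $|v_J|\ge\epsilon/2$.

Condition on the groups outside $J$ and use (4). This gives $\mathbb P(|x^\top v|\le s)\le2s/\epsilon+o(1)$, uniformly in $s$ and $v$. Therefore
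$$\mathbb Ee^{-\phi(x^\top v)/t}\le e^{-1/t}+2t/\epsilon+o(1)\le4t/\epsilon,$$
and so
$$\mathbb P\Big(\frac1n\sum_i\phi(x_i^\top v)\le7t\Big)\le(4e^7t/\epsilon)^n.$$
This set of vectors has a $t$-net of size at most $(3/t)^p$. Since $\kappa<1$, the union bound over the net is exponentially small when $t$ is a small constant. Subadditivity of $\phi$ and (7) give the lower bound $t$ on the whole set.

(c) By (b), for every unit $v$ at least $c_1n/2$ indices satisfy $|x_i^\top v|\ge c_1/2$. Apply (7) with $t=c_1/24$. For every $b\in B_R$, at most $c_1n/4$ indices then satisfy $|x_i^\top b|>R/t$. Thus $v^\top\nabla^2L(b)v\ge c_1^3\ell''(R/t)/16$. $\blacksquare$

## 4. The limit problem

We use a convex program in Hilbert space, following an idea of Bellec and Koriyama [BK, KB]. Define the closed convex cone
$$\mathcal C=\{(H,r,V)\in\mathcal H\times[0,\infty)\times L^2:\ \|V\|\le\sqrt\kappa\,r\}.$$
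For a triple in $\mathcal C$, write $U=YH+rG+V$. Put $\omega=(Y\eta,\zeta)$. For Lipschitz $f:\mathbb R\times\mathbb R^2\to\mathbb R$, let
$$\Psi_f(H,r)=\inf_{\|V\|\le\sqrt\kappa r}\mathbb Ef(U,\omega),\qquad M(f,R)=\inf_{\|H\|^2+r^2\le R^2}\Psi_f(H,r).$$
Rescaling triples shows that $M(f,R)$ is Lipschitz in $R$.

By Lemma 4 and the tightness of $\eta$,
$$\mathbb E(YH)_-\ge\mathbb E\frac{|H|}{1+e^{|\eta|}}\ge c\|H\|\qquad(H\in\mathcal H). \tag{8}$$
Jensen's inequality and the triangle inequality give $\mathbb E(YH+G)_-\ge\max(c\|H\|,\ \mathbb EG_--\|H\|)$. Hence $\kappa_\star>0$. Taking $H=0$ gives $\kappa_\star\le1/2$.

**Lemma 6.** Let $\kappa<\kappa_\star$. Then (2) has a unique solution, and (3) holds. The unique minimizer of $\mathbb E\ell(U)$ on $\mathcal C$ is $(H_\star,r_\star,V_\star)$, where $r_\star=\sqrt\kappa\sigma$ and $V_\star=-\lambda\ell'(W)$. Put $M_\star=\mathbb E\ell(W)$ and $D(u,w)=\ell(u)-\ell(w)-\ell'(w)(u-w)$. On $\mathcal C$,
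$$\mathbb E\ell(U)-M_\star\ge\mathbb ED(U,W)+\frac{\sqrt\kappa\,r_\star}\lambda\big(\sqrt\kappa\,r-\|V\|\big). \tag{9}$$

*Proof. Existence.* We claim that $\mathbb EU_-\ge c(\|H\|+r)$ on $\mathcal C$. Otherwise there are triples with $\|H_k\|+r_k=1$ and $\mathbb E(U_k)_-\to0$. Pass to a weak limit $(H,r,V)\in\mathcal C$.

If $r=0$, then $\|V_k\|\to0$ and $\|H_k\|\to1$, contradicting (8). If $r>0$, weak lower semicontinuity gives $U\ge0$. Then $(YH+rG)_-\le|V|$, so $\kappa_\star r^2\le\kappa r^2$, again a contradiction.

Since $\ell(t)\ge t_-$, the objective is coercive. A minimizer $(H,r,V)$ therefore exists by weak compactness.

*Every minimizer solves (2).* If $r=0$, the feasible direction $(0,1,\sqrt\kappa)$ has derivative $\sqrt\kappa\,\mathbb E\ell'(YH)<0$. So $r>0$.

Because $\ell'$ never vanishes, optimality in $V$ gives $V=-\lambda\ell'(U)$ with $\lambda=\sqrt\kappa r/\|\ell'(U)\|$. Put $\sigma=r/\sqrt\kappa$. Then $U=W$, and the first equation of (2) holds. Optimality in $H$ gives the second.

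Optimality under scaling of $(r,V)$ gives $\mathbb E[\ell'(W)(rG+V)]=0$, that is,
$$\mathbb E[G\ell'(W)]=\kappa r/\lambda. \tag{10}$$
By Gaussian integration by parts, the left side equals $r\,\mathbb E[\ell''(W)/(1+\lambda\ell''(W))]$. Thus (10) is equivalent to the third equation.

*Uniqueness.* Take any solution of (2), and let $(H_\star,r_\star,V_\star)\in\mathcal C$ be its triple. By (2), (10) and Cauchy–Schwarz, every triple in $\mathcal C$ satisfies
$$\mathbb E[\ell'(W)U]\ge\frac{\sqrt\kappa\,r_\star}\lambda(\sqrt\kappa\,r-\|V\|),$$
while $\mathbb E[\ell'(W)W]=0$. This proves (9). Hence every solution gives a minimizer. Since $D>0$ off the diagonal, all minimizers have the same $U=W$. This variable determines $r_\star$ through $\mathbb E[GW]=(1-\kappa)r_\star$. It then determines $\lambda$, $V_\star$ and $H_\star$.

*Formula (3).* There is nothing to prove if $\gamma=0$. Otherwise let $a_0$ be the coefficient of $\gamma G_0$ in $H_\star$. Write $\mathbb E[G_0Y\ell'(W)]=0$ as a sum over $Y=\pm1$ with weights $e^{-\ell(\pm\eta)}$, and integrate by parts in $G_0$. This gives
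$$0=-\gamma\,\mathbb E[\ell'(Y\eta)\ell'(W)]+a_0\gamma\,\kappa/\lambda,$$
so $a_0=\alpha$. $\blacksquare$

Put $R_\star^2=\|H_\star\|^2+r_\star^2$. By uniqueness and weak compactness,
$$M(\ell,R)=M_\star\ \text{ for }R\ge R_\star,\qquad M(\ell,R)>M_\star\ \text{ for }R<R_\star. \tag{11}$$

**Lemma 7.** Let $\kappa<\kappa_\star$ and $R>R_\star$. The following hold as $s\to0$.

(a) If $F\in C_c^2(\mathbb R^2)$ and $f(t,\omega)=\ell(t)+sF(t,Y\eta)$, then $M(f,R)=M_\star+s\,\mathbb EF(W,Y\eta)+o(s)$.

(b) If $f_s(t,\omega)=\ell(t+s\zeta)$, then $M(f_s,R)=M_\star+\dfrac{\kappa s^2}{2\lambda}+o(s^2)$.

*Proof.* (a) The triple $(H_\star,r_\star,V_\star)$ gives the upper bound. A triple within $s^2$ of the infimum has $M_\star\le\mathbb E\ell(U)\le M_\star+O(|s|)$. By (9), $\mathbb ED(U,W)\to0$, so $U\to W$ in probability. Thus $\mathbb EF(U,Y\eta)\to\mathbb EF(W,Y\eta)$, which gives the lower bound.

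(b) Rotate the pair $(G,\zeta)$, and rename $\sqrt{r^2+s^2}$ as $r$. This gives
$$M(f_s,R)=\inf\big\{\mathbb E\ell(U):\ \|V\|^2\le\kappa(r^2-s^2),\ \|H\|^2+r^2\le R^2+s^2\big\}.$$
The triple $(H_\star,r_\star,\sqrt{1-s^2/r_\star^2}\,V_\star)$ gives the upper bound, because $\mathbb E[\ell'(W)V_\star]=-\kappa r_\star^2/\lambda$.

Triples within $|s|^3$ of the infimum form a bounded minimizing family for the problem of Lemma 6. They converge weakly to its unique minimizer, so $r\to r_\star$. By (9), their values exceed $M_\star$ by at least
$$\frac{\kappa r_\star}\lambda\big(r-\sqrt{r^2-s^2}\big)\ge\frac{\kappa r_\star s^2}{2\lambda r}.\qquad\blacksquare$$

## 5. Limits of optimal values

In this section $\kappa\in(0,\infty)$ is arbitrary. Call $f(t,\omega)$ *admissible* if it is Lipschitz, bounded below and convex in $t$, and if $t\mapsto f(t,\omega)-t_-$ is bounded for each $\omega$. The losses $\ell$, $(1-t)_+$ and $f_s$ are admissible. So is the loss in Lemma 7(a) for small $|s|$, since $\ell''$ is bounded away from zero on compact sets. Adding a constant, we assume $f\ge0$.

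Let $\zeta_i$ be independent standard normals, independent of the data. Put
$$\omega_i=(y_ix_i^\top\beta,\zeta_i),\qquad L_f(b)=\frac1n\sum_if(y_ix_i^\top b,\omega_i).$$

### 5.1 Concentration and comparison

A *row* is a random pair $(w,\omega)\in\mathbb R^p\times\mathbb R^2$ with $\mathbb Eww^\top\preceq\mathrm{Id}$ and $\mathbb E|\omega|^2\le C$. For $n$ independent copies of a row and a nonempty deterministic set $T\subset B_R$, let
$$Z_T=\inf_{b\in T}\frac1n\sum_if(w_i^\top b,\omega_i).$$

**Lemma 8.** Uniformly in $T$, for $s>0$,
$$\mathbb P(Z_T\le\mathbb EZ_T-s)\le e^{-cns^2},\qquad\operatorname{Var}Z_T\le C/n.$$
If $\omega$ and $w^\top b$, $b\in B_R$, have uniformly bounded moments of order $2+\varepsilon$, then $\mathbb E|Z_T-\mathbb EZ_T|^{2+\varepsilon}\le Cn^{-1-\varepsilon/2}$.

*Proof.* We may take $T$ closed. Let $b^{(i)}$ minimize the sum with row $i$ omitted. Let $\Delta_i$ be $nZ_T$ minus that minimum. Then $0\le\Delta_i\le f(w_i^\top b^{(i)},\omega_i)$, so $\mathbb E[\Delta_i^2\mid\text{other rows}]\le C$.

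Write $\mathbb E_i$ for expectation given the first $i$ rows. The martingale differences of $nZ_T$ are $d_i=\mathbb E_i\Delta_i-\mathbb E_{i-1}\Delta_i$. This gives the variance bound, and Burkholder's inequality gives the last claim.

As in Maurer [Ma], use $\mathbb E_i\Delta_i\ge0$ and the inequality $e^{-u}\le1-u+u^2/2$ for $u\ge0$. They give $\mathbb E_{i-1}e^{-td_i}\le e^{Ct^2/2}$ for $t\ge0$. Chernoff's bound finishes the proof. $\blacksquare$

Two tight sequences of laws *merge* if their integrals of each bounded continuous function differ by $o(1)$. By passing to subsequences, it suffices to check this for characteristic functions. The next proof adapts the soft-minimum and polynomial-approximation argument of [MS].

**Lemma 9.** Let $(w,\omega)$ and $(\tilde w,\tilde\omega)$ be rows, and let $T=T_n\subset B_R$. Suppose that for each fixed $k$ and all sequences $b_1,\dots,b_k\in T$, the laws of
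$$(w^\top b_1,\dots,w^\top b_k,\omega)\quad\text{and}\quad(\tilde w^\top b_1,\dots,\tilde w^\top b_k,\tilde\omega)$$
merge. Then $\mathbb EZ_T-\mathbb E\tilde Z_T\to0$.

*Proof.* Symmetrization and contraction give
$$\mathbb E\sup_{|v|\le1}\frac1n\sum_i|w_i^\top v|\le1+4\sqrt{p/n}.$$
So replacing $T$ by a $\delta$-net $\mathcal N\subset T$, of size at most $(1+2R/\delta)^p$, changes each expectation by at most $C\delta$. Next replace the minimum over $\mathcal N$ by
$$-\frac1{\vartheta n}\log\sum_{b\in\mathcal N}\exp\Big(-\vartheta\sum_if(w_i^\top b,\omega_i)\Big).$$
This costs at most $C_\delta/\vartheta$. It therefore suffices to compare the expected soft minima for fixed $\delta$ and $\vartheta$.

Exchange the rows one at a time. Given the other rows, one exchange changes the expectation by
$$\frac{\mathbb E\log A-\mathbb E\log\tilde A}{\vartheta n},\qquad A=\int e^{-\vartheta f(w^\top b,\omega)}\,\pi(db).$$
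Here $\pi$ is a probability measure on $\mathcal N$ determined by the other rows, and $\tilde A$ is defined in the same way. We show that the numerator tends to zero uniformly in $\pi$.

Expanding the $k$-th power and using the hypothesis gives $\sup_\pi|\mathbb EA^k-\mathbb E\tilde A^k|\to0$ for each $k$. Since $A,\tilde A\in(0,1]$, Weierstrass approximation gives the same conclusion for the function $\log\max(A,e^{-K})$. By Jensen's inequality,
$$0\le-\log A\le\vartheta\int f(w^\top b,\omega)\,\pi(db).$$
The right side has second moment at most $C\vartheta^2$, and likewise for $\tilde A$. The truncation error is thus at most $C\vartheta^2/K$. Let $n\to\infty$ and then $K\to\infty$. $\blacksquare$

### 5.2 Gaussian columns

We use the convex Gaussian min–max theorem [TAH, Theorem VI.1], which builds on Gordon's inequality:

> Let $\mathbf G,g,h$ have independent standard normal entries. Let $u$ and $v$ range over compact convex sets, and let $F(u,v)$ be continuous and convex–concave. Put
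> $$\mathsf P=\min_u\max_v\{v^\top\mathbf Gu+F\},\qquad\mathsf A=\min_u\max_v\{|u|g^\top v+|v|h^\top u+F\}.$$
> Then $\mathbb P(\mathsf P<t)\le2\mathbb P(\mathsf A\le t)$ and $\mathbb P(\mathsf P>t)\le2\mathbb P(\mathsf A\ge t)$ for all $t$.

**Lemma 10.** Let $(t_i,\omega_i)$ be independent copies of $(YH,\omega)$ from the limit model. Let $z_i\sim N(0,\mathrm{Id}_{p'})$ be independent of these and of each other, with $p'/n\to\kappa$. Then, uniformly over $\|H\|,r\le R$,
$$\min_{|u|\le r}\frac1n\sum_if(t_i+z_i^\top u,\omega_i)-\min_{0\le r'\le r}\Psi_f(H,r')\to0\quad\text{in }L^1.$$

*Proof.* By admissibility, the conjugate $f_i^*$ of $f(\cdot,\omega_i)$ is finite exactly on $[-1,0]$. Being closed and convex, it is continuous there. Write $f(t,\omega_i)=\max_{v\in[-1,0]}(vt-f_i^*(v))$, and apply the theorem conditionally on $(t_i,\omega_i)_i$.

In the auxiliary problem, the best $u$ of length $r'$ is $-r'h/|h|$. Write $-r'|h||v|=\min_{|V|\le r'|h|}v^\top V$ and use the minimax theorem. The normalized auxiliary value becomes
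$$\min_{0\le r'\le r}\ \min_{|V|\le r'|h|}\ \frac1n\sum_if(t_i+r'g_i+V_i,\omega_i). \tag{12}$$

For a pair $(t,\omega)$ with law $\nu$, put $\Theta(\nu,\varrho)=\inf_{\|V\|\le\varrho}\mathbb Ef(t+V,\omega)$. By Jensen's inequality, $V$ may be replaced by $\mathbb E[V\mid t,\omega]$. So $\Theta$ does not depend on the underlying probability space. Computing on a coupling of two laws, and rescaling $V$, gives
$$|\Theta(\nu,\varrho)-\Theta(\nu',\varrho')|\le C\big(\mathsf W_1(\nu,\nu')+|\varrho-\varrho'|\big),$$
where $\mathsf W_1$ is the Wasserstein distance.

The inner minimum in (12) is $\Theta$ evaluated at the empirical law of $(t_i+r'g_i,\omega_i)$, with radius $r'|h|/\sqrt n$. We have $|h|/\sqrt n\to\sqrt\kappa$. The empirical law of $(t_i,g_i,\omega_i)\in\mathbb R^4$ approaches its population law in expected $\mathsf W_1$ distance. This is uniform over laws with bounded second moments, as one sees by truncating and partitioning into small cubes.

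Hence (12) differs from $\min_{r'\le r}\Psi_f(H,r')$ by $o_{\mathbb P}(1)$, uniformly. The theorem transfers this to the original minimum. That minimum lies between $0$ and $\frac1n\sum_if(t_i,\omega_i)$, so it is bounded in $L^2$. Convergence in $L^1$ follows. $\blacksquare$

### 5.3 Hybrid designs

Fix $R$, and put $\epsilon_n=\max(\sqrt{\delta_n},n^{-1/4})$. Consider a set of groups $S\supset S_0$ with $|S\setminus S_0|\le R^2/\epsilon_n^2$, and let $J$ be its complement. Then $|\beta_{S\setminus S_0}|^2\le R^2\delta_n\to0$, so $|\beta_J|\to\gamma$.

Let $e=\beta_J/|\beta_J|$, or any unit vector supported on $J$ if $\beta_J=0$. Let $\mathcal E_S$ be the span of $e$ and the coordinates in $S$. Its dimension is $O(\sqrt n)$. On an extension of the limit probability space, define $\tilde x$ as follows:

- $\tilde x^j=\xi^j$ for $j\in S_0$;
- $\tilde x^j$ is a fresh independent copy of $x^j$ for $j\in S\setminus S_0$;
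- $\tilde x_J=G_0e+z$, where $z$ is a fresh standard Gaussian vector on $\mathcal E_S^\perp$.

Then $\|\tilde x^\top\beta-\eta\|\to0$. Let $\tilde L_f$ be the empirical loss of $n$ independent copies of the row $(Y\tilde x,(Y\eta,\zeta))$. We claim that, for any sequence of such sets $S$ and any uniformly bounded nonempty sets $T=T_n$,
$$\sup_{b\in T}\max_{j\in J}|b^j|\to0\quad\Longrightarrow\quad\mathbb E\inf_TL_f-\mathbb E\inf_T\tilde L_f\to0. \tag{13}$$

To see this, take $b_1,\dots,b_k\in T$, and let $v$ be a linear combination of them and $\beta$ with fixed coefficients. Factor the characteristic functions over $S_0$, $S\setminus S_0$ and $J$. By (1) and (4), $\mathbb Ee^{\mathrm iv^\top x}-\mathbb Ee^{\mathrm iv^\top\tilde x}\to0$. So the laws of
$$(x^\top b_1,\dots,x^\top b_k,x^\top\beta)\quad\text{and}\quad(\tilde x^\top b_1,\dots,\tilde x^\top b_k,\eta)$$
merge. In both models, the conditional law of the label is the same bounded continuous function of the last coordinate. The laws therefore still merge after multiplication by the labels. Lemma 9 gives (13).

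**Proposition 11.** Assume (A1) and (A2), and let $f$ be admissible.

(a) Fix $H\in\mathcal H$ and $r\ge0$. Let $\mathcal U_n$ be Borel subsets of the unit sphere of $\mathcal E_{S_0}^\perp$ whose uniform measure tends to one. Put
$$T=\{\mu(H)+r'u:\ 0\le r'\le r,\ u\in\mathcal U_n\}.$$
Then $\inf_TL_f\le\Psi_f(H,r)+o_{\mathbb P}(1)$.

(b) For every $R>0$, $\min_{B_R}L_f\to M(f,R)$ in probability.

Under uniformly bounded moments of order greater than two, both statements hold almost surely.

*Proof.* (a) We may shrink $\mathcal U_n$ so that $\max_j|u^j|\le n^{-1/4}$ on it, since its measure still tends to one. Use the hybrid design with $S=S_0$. Then $\|\tilde x^\top\mu(H)-H\|\to0$. The vector $Yz$ is standard Gaussian on $\mathcal E_{S_0}^\perp$ and independent of $(YH,\omega)$. Lemma 10 gives
$$\min_{u\in\mathcal E_{S_0}^\perp,\ |u|\le r}\tilde L_f(\mu(H)+u)\to\min_{r'\le r}\Psi_f(H,r').$$

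The minimizer $\tilde u$ of least norm has a rotation-invariant law on $\mathcal E_{S_0}^\perp$. Hence $\mu(H)+\tilde u\in T$ w.h.p., and $\inf_T\tilde L_f$ has the same limit in probability. It also converges in expectation, since it lies between $0$ and $\tilde L_f(\mu(H))$. Now apply (13) and Lemma 8.

(b) The upper bound follows from (a) applied to pairs with $\|H\|^2+r^2<R^2$, and from the continuity of $M(f,\cdot)$.

For the lower bound, let $S$ range over the sets described above. For each $S$, let $a$ range over a $1/n$-net of $\mathcal E_S\cap B_R$. With $\Pi_S$ the projection onto $\mathcal E_S$, define
$$T_{S,a}=\Big\{b\in B_R:\ \max_{j\notin S}|b^j|\le\epsilon_n,\ |\Pi_Sb-a|\le1/n\Big\}.$$
These sets cover $B_R$: for a given $b$, take $S=S_0\cup\{j:|b^j|>\epsilon_n\}$. Their number is $\exp(O(\sqrt n\log n))$.

Take any sequence of nonempty sets $T=T_{S,a}$, and put $r=\sup_T|b-\Pi_Sb|$. Then $|a|^2+r^2\le(R+1/n)^2$. By (13) and $\mathbb E|\tilde x|/n\to0$,
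$$\mathbb E\inf_TL_f\ge\mathbb E\min_{u\in\mathcal E_S^\perp,\ |u|\le r}\frac1n\sum_if\big(Y_i\tilde x_i^\top a+Y_iz_i^\top u,\,(Y_i\eta_i,\zeta_i)\big)-o(1).$$
The minimum on the right is a convex function of the offsets $(Y_i\tilde x_i^\top a)_i$. Condition on all the copies of $(\xi,\gamma G_0,Y,\zeta,z)$. By Jensen's inequality, the expectation does not increase when $\tilde x^\top a$ is replaced by its conditional mean
$$H=\sum_{j\in S_0}a^j\cdot\xi^j+\mathbf 1_{\{\gamma>0\}}(a^\top e)G_0.$$
We have $H\in\mathcal H$ and $\|H\|\le|a|$. Lemma 10 now gives
$$\mathbb E\inf_TL_f\ge M(f,R+1/n)-o(1)=M(f,R)-o(1).$$

The sequence of sets was arbitrary, so this bound is uniform in $(S,a)$. The lower-tail bound in Lemma 8 and a union bound give, for each $s>0$,
$$\mathbb P\big(\min_{B_R}L_f\le M(f,R)-s\big)\le e^{-c_sn}.$$

Finally, suppose moments of order $2+\varepsilon$ are uniformly bounded. Rosenthal's inequality verifies the last hypothesis of Lemma 8. The upper deviation probabilities are then summable too, and Borel–Cantelli applies. $\blacksquare$

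## 6. Proofs of Theorems 1 and 2

### Below the threshold

Let $\kappa<\kappa_\star$ and $R=R_\star+2$. Let $\hat b$ minimize $L$ on $B_R$. Proposition 11(b) and (11) give $L(\hat b)\to M_\star$.

Apply Proposition 11(a) with $(H_\star,r_\star)$. It gives random points
$$b'=\mu+r'u,\qquad 0\le r'\le r_\star,\quad u\in\mathcal U_n,$$
with $L(b')\le M_\star+o_{\mathbb P}(1)$. Since $\mu\in\mathcal E_{S_0}$, we have $|b'|^2=|\mu|^2+r'^2\le R_\star^2+o(1)$. By Lemma 5(c), w.h.p.
$$\tfrac12c_R|b'-\hat b|^2\le L(b')-L(\hat b)=o_{\mathbb P}(1).$$
So $\hat b$ is interior to $B_R$ w.h.p. By convexity it is a global minimizer, and it is unique because the Hessian there is positive definite. Thus $\hat\beta=\hat b$, which proves the existence part of Theorem 1.

*Theorem 2(a).* For $R'<R_\star$, Proposition 11(b) and (11) show that $|b'|>R'$ w.h.p. Hence $r'\to r_\star$, and
$$\operatorname{dist}(\hat\beta,\ \mu+r_\star\mathcal U_n)\to0. \tag{14}$$
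Let $u(g)$ be the normalized projection of $g$ onto $\mathcal E_{S_0}^\perp$. It is uniform on the unit sphere of that space, and $|r_\star u(g)-\sigma g/\sqrt n|\to0$ in probability. Given the sets $A_n$, we can therefore choose $s_n\to0$ so that
$$\mathcal U_n=\{u:\operatorname{dist}(\mu+r_\star u,A_n)\le s_n\}$$
has measure tending to one. Then (14) proves (a).

*Theorem 2(b).* Let $F$ and $f$ be as in Lemma 7(a), with $|s|$ small. Then
$$\frac sn\sum_iF(y_ix_i^\top\hat\beta,y_ix_i^\top\beta)\ge\min_{B_R}L_f-L(\hat\beta)\ \longrightarrow\ s\,\mathbb EF(W,Y\eta)+o(s).$$
Use both signs of $s$, and let $s\to0$. The empirical average of $F$ converges to $\mathbb EF(W,Y\eta)$. A countable dense family of such $F$ determines weak convergence to a probability law, which proves (b).

Under the higher-moment assumption, Proposition 11 holds almost surely, and the failure probabilities in Lemma 5 are summable. The same argument then gives almost sure convergence. Together with Lemma 6, this proves Theorem 2.

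### Above the threshold

Let $\kappa>\kappa_\star$. Choose $H\in\mathcal H$ and $\delta>0$ such that $V=(YH+G-\delta)_-$ satisfies $\|V\|^2\le\kappa$. The triple $\delta^{-1}(H,1,V)$ lies in $\mathcal C$ and has $U\ge1$. Thus $M(f,R)=0$ for $f(t)=(1-t)_+$ and some $R$.

Let $\hat b$ minimize $L_f$ on $B_R$, and put $v_i=f(y_ix_i^\top\hat b)$. Proposition 11 gives $\frac1n\sum_iv_i\to0$ in probability. We first strengthen this to an $\ell_2$ bound.

Let $b^{(i)}$ be a minimizer on $B_R$ with observation $i$ omitted. Adding the optimality inequalities for $\hat b$ and $b^{(i)}$ gives
$$v_i\le f(y_ix_i^\top b^{(i)})\le1+|x_i^\top b^{(i)}|.$$
Since $b^{(i)}$ is independent of $x_i$, Lemma 4 shows that the $v_i^2$ are uniformly integrable. The inequality $v_i^2\le Kv_i+v_i^2\mathbf 1_{\{v_i>K\}}$ then gives $|v|=o_{\mathbb P}(\sqrt n)$.

Suppose the data are not strictly separable. Then $0$ lies in the convex hull of the points $y_ix_i$. So $\sum_iu_iy_ix_i=0$ for some nonzero $u\ge0$, and
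$$\|u\|_1\le\sum_iu_i(y_ix_i^\top\hat b+v_i)=u^\top v\le|u|\,|v|.$$
W.h.p. this contradicts Lemma 5(a), applied to the vector $(u_iy_i)_i$. Theorem 1 is proved. $\blacksquare$

## 7. Proof of Theorem 3

### 7.1 Stability of weighted least squares

For a matrix $X$ with rows $x_i^\top$ and weights $d\in[0,1]^n$, define the symmetric matrix $Q_d$ by
$$z^\top Q_dz=\min_b\sum_id_i(z_i-x_i^\top b)^2.$$
It is monotone and homogeneous in $d$, and $0\preceq Q_d\preceq\operatorname{diag}(d)$. The next lemma assumes nothing about $X$.

**Lemma 12.** Let $(X,d)$ be random, with
$$\lim_{a\downarrow0}\limsup_n\ \mathbb E\,\tfrac1n\#\{i:d_i<a\}=0.$$
Let $z$ be independent of $(X,d)$. Suppose its entries are independent, centred and of unit variance, with uniformly integrable squares. Then, for every positive sequence $s_n\to0$,
$$\sup\big\{|z^\top Q_{d'}z-\operatorname{tr}Q_d|:\ d'\in[0,1]^n,\ |d'-d|\le s_n\sqrt n\big\}=o_{\mathbb P}(n).$$

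*Proof.* First, $z^\top Q_dz-\operatorname{tr}Q_d=o_{\mathbb P}(n)$. Indeed, the off-diagonal part has conditional variance at most $2\operatorname{tr}Q_d^2\le2n$. The diagonal part $\sum_i(Q_d)_{ii}(z_i^2-1)$ is $o_{\mathbb P}(n)$ by truncation.

Fix $\varepsilon\in(0,1)$. For $d'$ as in the statement, let $S=\{i:|d_i'-d_i|>\varepsilon d_i\}$. Then
$$|S|\le\#\{i:d_i<\sqrt{s_n}\}+s_nn/\varepsilon^2.$$
So w.h.p. $|S|\le\varepsilon n$ for all such $d'$ simultaneously.

Let $Q_S^-$ and $Q_S^+$ be the matrices obtained by replacing the weights $d_i$, $i\in S$, by $0$ and by $1$ respectively. Both $Q_d$ and $Q_{d'}$ lie between $(1-\varepsilon)Q_S^-$ and $(1+\varepsilon)Q_S^+$.

We have $0\preceq Q_S^+-Q_S^-\preceq\mathrm{Id}$, and this difference has rank at most $|S|$. To see the rank bound, let $b(z)$ be the least-norm minimizer defining $Q_S^-$, which is linear in $z$. The two forms agree on the subspace where $z_i=x_i^\top b(z)$ for all $i\in S$. That subspace has codimension at most $|S|$.

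Let $P_S$ be the projection onto the range of $Q_S^+-Q_S^-$. It depends only on $(X,d,S)$, and
$$|z^\top(Q_{d'}-Q_d)z|\le2\varepsilon|z|^2+|P_Sz|^2. \tag{15}$$

Take a $1/2$-net of the unit sphere of the range of $P_S$, for every $S$ with $|S|\le\varepsilon n$. Together these nets have at most $(5e/\varepsilon)^{\varepsilon n}$ points. Split $z$ into its centred truncation at level $K$ and a remainder. Hoeffding's lemma for the first part, and uniform integrability for the second, give
$$\mathbb E\max_{|S|\le\varepsilon n}|P_Sz|\le\sqrt n\Big(2K\sqrt{2\varepsilon\log(5e/\varepsilon)}+o_K(1)\Big).$$
Choose $K$ large and then $\varepsilon$ small. The lemma follows from (15) and Markov's inequality. $\blacksquare$

### 7.2 Curvature of the profile likelihood

Work on the event that the MLE exists and is unique. There $L$ is coercive and $X$ has full column rank. For $h\in\mathbb R^n$, define the convex function
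$$\Phi(h)=\min_b\sum_i\ell\big(y_i(x_i^\top b+h_i)\big).$$
The minimizer $b(h)$ exists because $\ell$ is Lipschitz. It is unique, and it is smooth in $h$ by the implicit function theorem. Put
$$\psi_i(h)=y_i\ell'\big(y_i(x_i^\top b(h)+h_i)\big),\qquad d_i(h)=\ell''\big(y_i(x_i^\top b(h)+h_i)\big).$$
Then $\nabla\Phi=\psi$. Differentiating the score equation $X^\top\psi(h)=0$ gives $\nabla^2\Phi(h)=Q_{d(h)}\preceq\mathrm{Id}/4$. Since $d_i=|\psi_i|(1-|\psi_i|)$,
$$|d(h)-d(0)|\le|\psi(h)-\psi(0)|\le|h|/4.$$

Write $d=d(0)$ and $\psi=\psi(0)$. By Theorem 2(b), $d$ satisfies the hypothesis of Lemma 12. Let $z$ be as in that lemma and independent of the data, so that $|z|\le2\sqrt n$ w.h.p. Taylor's formula and Lemma 12 give, for **every** positive sequence $s_n\to0$,
$$\Phi(s_nz)-\Phi(0)=s_n\psi^\top z+\tfrac12s_n^2\big(\operatorname{tr}Q_d+o_{\mathbb P}(n)\big). \tag{16}$$

We identify the trace by taking $s_n$ to decay slowly. Let $z_i=y_i\zeta_i$, which is a standard Gaussian vector independent of the data. With $R=R_\star+2$, w.h.p. we have $L\ge L(\hat\beta)+c_R/2$ on the boundary of $B_R$. For $s>0$, w.h.p. we also have $|L_{f_s}-L|\le\frac sn\sum_i|\zeta_i|\le s$ everywhere. For fixed $s<c_R/4$, convexity therefore gives $\Phi(sz)/n=\min_{B_R}L_{f_s}$ w.h.p.

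By Proposition 11, Lemma 7(b) and a diagonal argument, there is a sequence $s_n\to0$, with $s_n\sqrt n\to\infty$, such that
$$\frac{\Phi(s_nz)-\Phi(0)}{ns_n^2}\to\frac\kappa{2\lambda}\quad\text{in probability}.$$
Since $\psi^\top z=O_{\mathbb P}(\sqrt n)$, comparison with (16) gives
$$\hat v=\frac1n\operatorname{tr}Q_d\to\frac\kappa\lambda. \tag{17}$$
Theorem 2(b) and (2) give $\hat s^2\to\kappa^2\sigma^2/\lambda^2$. This proves the two limits in Theorem 3(c). Its last assertion will follow from part (b).

### 7.3 The case $\beta_{\mathcal K}=0$

Here the columns $X_{\mathcal K}$ are independent of the labels and of the other columns. Every fixed strong group is eventually outside $\mathcal K$. Passing to subsequences, we may assume that each index of a tested group is constant or tends to infinity. After renumbering, the model with $\mathcal K$ deleted satisfies (A1) and (A2) with the same limit model. Apply Section 7.2 to this reduced model, and let $\Phi$ and $\psi$ now refer to it.

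The profile negative log-likelihood of $t=\sqrt n\,b_{\mathcal K}$, normalized to vanish at $0$, is
$$\Gamma(t)=\Phi(X_{\mathcal K}t/\sqrt n)-\Phi(0).$$
For fixed $t\ne0$, apply (16) with $z=X_{\mathcal K}t/|t|$ and $s_n=|t|/\sqrt n$. Together with (17), this gives
$$\Gamma(t)=t^\top\Delta+\frac\kappa{2\lambda}|t|^2+o_{\mathbb P}(1),\qquad\Delta=X_{\mathcal K}^\top\psi/\sqrt n=O_{\mathbb P}(1).$$

The convexity lemma [Po] states that random convex functions on $\mathbb R^{k_0}$ which converge pointwise in probability to a finite deterministic function converge uniformly on compact sets, in probability. Apply it to $\Gamma(t)-t^\top\Delta$. Since $\Delta$ is tight and the quadratic is strongly convex, the minimizers and minima of $\Gamma$ are within $o_{\mathbb P}(1)$ of those of the quadratic. This holds both on $\mathbb R^{k_0}$ and on $\ker P$. Hence
$$\sqrt n\hat\beta_{\mathcal K}=-\frac\lambda\kappa\Delta+o_{\mathbb P}(1),\qquad2\Lambda=\frac\kappa\lambda\big|P\sqrt n\hat\beta_{\mathcal K}\big|^2+o_{\mathbb P}(1). \tag{18}$$

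Put $\psi_i^0=y_i\ell'(y_ix_i^\top\beta)$ and $\Delta^0=X_{\mathcal K}^\top\psi^0/\sqrt n$. The weights $\psi_i$ and $\psi_i^0$ are bounded by one and independent of $X_{\mathcal K}$. The conditional Lindeberg theorem and Theorem 2(b) give
$$(\Delta,\Delta^0)\Rightarrow N(0,\Sigma\otimes\mathrm{Id}_{k_0}), \tag{19}$$
where $\Sigma$ is the second-moment matrix of $(\ell'(W),\ell'(Y\eta))$. By (2), $(\lambda/\kappa)^2\Sigma_{11}=\sigma^2$. This proves (a) and (b) when $\beta_{\mathcal K}=0$.

### 7.4 Local alternatives

Suppose $\sqrt n\beta_{\mathcal K}\to\tau$. Let $\mathbb P_0$ be the law of the data with $\beta_{\mathcal K}$ replaced by zero, and define $\Delta$ and $\Delta^0$ for that null model. Under $\mathbb P_0$, Taylor expansion and the weak law of large numbers give
$$\log\frac{d\mathbb P}{d\mathbb P_0}=-\tau^\top\Delta^0-\tfrac12|\tau|^2\,\mathbb E\ell''(Y\eta)+o_{\mathbb P_0}(1).$$
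To bound the cubic remainder, put $h=X_{\mathcal K}\beta_{\mathcal K}$. The remainder is at most $C|h|^2\max_i|h_i|$. Here $|h|^2$ is tight, and $\max_i|h_i|\to0$ in probability by uniform integrability.

Conditioning on $\eta$ shows that $\mathbb E\ell''(Y\eta)=\mathbb E\ell'(Y\eta)^2=\Sigma_{22}$. By (19) and Le Cam's first lemma, $\mathbb P$ is contiguous to $\mathbb P_0$. So (18) also holds under $\mathbb P$. Le Cam's third lemma and (3) give
$$\sqrt n\hat\beta_{\mathcal K}\Rightarrow N\Big(\frac\lambda\kappa\Sigma_{12}\,\tau,\ \sigma^2\mathrm{Id}_{k_0}\Big)=N(\alpha\tau,\sigma^2\mathrm{Id}_{k_0}).$$
This is (a), and (18) gives (b). Theorem 3 is proved. $\blacksquare$
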